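\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\q}{\mathfrak q}
\newcommand{\ez}{\mathbf e_z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Prescribed flat bands for Maxwell's equations in hollow waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the essential spectrum of the vacuum Maxwell system in periodic waveguides with perfectly conducting walls. Given finitely many positive frequencies and a larger cut-off, we construct a connected, piecewise smooth, periodic waveguide whose positive spectrum below the cut-off consists exactly of these frequencies. Each is an eigenvalue of infinite multiplicity, so all the bands below the cut-off are flat. This cannot happen for the scalar Laplacian. By reflection we also obtain a periodic waveguide with $C^\infty$ boundary which has the same eigenvalues.
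\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the spectrum of the Maxwell system in vacuum,
\begin{equation}\label{eq:maxwell}
\left\{\begin{array}{ll}
\curl H=-i\omega E&\text{in }\Omega,\\
\curl E=i\omega H&\text{in }\Omega,
\end{array}\right.
\qquad \nu\times E=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^3$ is an unbounded domain, $\nu$ is its unit normal and $\omega$ is the spectral parameter.

Alberti, Brown, Marletta and Wood \cite{ABMW} treated coefficients with limits at infinity. They split the essential spectrum into a part coming from a scalar pencil and a part coming from the system with constant coefficients. They asked how the second part reflects the shape of $\Omega$ at infinity, and named the absolutely continuous subspace as a further goal. Ferraresso and Marletta \cite{FM} have recently studied the first question for quasi-conical domains, quasi-cylindrical domains and horns. We address both questions for periodic waveguides.

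The spectrum of a periodic waveguide is a union of bands. Away from zero it is absolutely continuous unless some band is \emph{flat}, that is, reduced to a point. Since the work of Thomas \cite{Th}, flat bands have been expected not to occur in sufficiently regular problems of this kind; see \cite{Ku}, and \cite{FH} for a recent generic result. For isotropic Maxwell systems they were excluded by Morame \cite{Mo} in $\R^3$, by Suslina \cite{Su} in a layer, and by Filonov and Prokhorov \cite{FP} in straight circular and rectangular cylinders. For scalar waveguides they were excluded in the plane \cite{SW} and under a reflection symmetry \cite{Fr}. The counterexamples of Filonov \cite{Fi} and Demchenko \cite{De} use non-Lipschitz anisotropic coefficients, for which unique continuation fails.

Our main result, Theorem~\ref{thm:main}, shows that the wall alone can flatten \emph{every} band below a given frequency, and can place these bands at arbitrary prescribed points. We know of no earlier example of even one non-zero flat band for \eqref{eq:maxwell} in a connected periodic waveguide.

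The principal obstacle is that solutions of \eqref{eq:maxwell} are analytic, so an eigenfunction must pass through every cell. Ours does so as an evanescent wave whose transverse frequency grows geometrically. Producing fast decay by repeated changes of frequency is an idea of Pli\'s \cite{Pl} and Meshkov \cite{Me}, developed by Krymskii, Logunov and Pagano \cite{KLP}. In those works the coefficients are chosen afresh at each change. Here a single periodic wall must perform all the changes, and its one scalar degree of freedom must control both polarisations. We borrow two further ideas: controlling the low modes and letting the others decay, from Lebeau and Robbiano \cite{LR}, and cancelling scattering coefficients exactly by a fixed point argument on the wall, as in \cite{BCN} and the earlier work of Nazarov on which it builds.

\section{Main result}

We use the spaces
\begin{align*}
\mathcal H(\curl,\Omega)&=\{u\in L^2(\Omega;\C^3):\curl u\in L^2(\Omega;\C^3)\},\\
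\mathcal H_0(\curl,\Omega)&=\{u\in\mathcal H(\curl,\Omega):\nu\times u|_{\partial\Omega}=0\},
\end{align*}
and, following \cite{ABMW}, associate with \eqref{eq:maxwell} the pencil
\begin{gather*}
V_\omega\colon\mathcal H_0(\curl,\Omega)\oplus\mathcal H(\curl,\Omega)\to L^2(\Omega;\C^3)^2,\\
V_\omega(E,H)=(\curl H+i\omega E,\ \curl E-i\omega H).
\end{gather*}
Its spectrum $\sigma(V_\omega)$ is the set of $\omega$ for which $V_\omega$ is not invertible, and $\sigma_{ess}(V_\omega)$ is the set for which it is not Fredholm. Both are real, symmetric, and contain $0$.

\begin{defn}
A \emph{periodic waveguide} is a connected Lipschitz domain which is contained in a circular cylinder and is invariant under a non-zero translation along its axis.
\end{defn}

\begin{thm}\label{thm:main}
Let $0<\omega_1<\dots<\omega_N<\omega_*$.
\begin{enumerate}
\item There is a periodic waveguide with piecewise smooth boundary for which
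\[
\sigma(V_\omega)\cap[-\omega_*,\omega_*]=\sigma_{ess}(V_\omega)\cap[-\omega_*,\omega_*]=\{0,\pm\omega_1,\dots,\pm\omega_N\}.
\]
Each of these points is an eigenvalue of infinite multiplicity.
\item There is a periodic waveguide with $C^\infty$ boundary for which $\pm\omega_1,\dots,\pm\omega_N$ are eigenvalues of infinite multiplicity.
\end{enumerate}
\end{thm}

\begin{remark}\hspace{1cm}
\begin{enumerate}
\item[(a)] In (1), every finite energy solution of the time-dependent system with frequencies in $[-\omega_*,\omega_*]$ is a finite sum of standing waves. It carries no energy to infinity.
\item[(b)] Part (1) has no scalar analogue. The bottom of the spectrum of the Dirichlet or Neumann Laplacian on a connected domain cannot be an eigenvalue of infinite multiplicity, by positivity.
\item[(c)] The waveguide in (1) is the part of the waveguide in (2) lying in a wedge of angle $\pi/4$. Its edges are convex, and solutions extend smoothly across them by reflection. We do not claim that the waveguide in (2) has no other spectrum below $\omega_*$.
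\end{enumerate}
\end{remark}

The waveguide is assembled from three kinds of component, joined by long straight guides.
\begin{itemize}
\item A \emph{resonator} has a single eigenfrequency below $\omega_*$.
\item Two \emph{transducers} turn the tail of its eigenfunction into an almost pure mode of large angular order $m$.
\item An \emph{amplifier} turns such a mode into one of order $2m$, by means of a ripple of height at most $e^{-\sqrt m}$ on its wall. One wall can carry the ripples for a whole geometric progression of values of $m$.
\end{itemize}

\section{Modal decomposition and related operators}\label{sec:modes}

We use cylindrical coordinates $(r,\theta,z)$ and put $\lambda=\omega^2$ and $\A=\curl\curl-\lambda$. By scaling we may take $\lambda>0$ smaller than any given constant. Fields are real and are identified with $1$-forms, and $\gamma E$ is the pull-back of $E$ to the boundary. A \emph{solution} is a field with $\A E=0$ and $\gamma E=0$. We write $\|\cdot\|_\Sigma$ for the norm of $L^2(\Sigma)$.

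Let $S=\{0<\theta<\pi/4\}$. Our domains are invariant under the reflections $R$ in the two faces of $S$, and our fields are odd: $E(RX)=-RE(X)$. Restriction to $S$ identifies odd fields with fields satisfying the perfect conductor condition on these faces. Local constructions are described in $S$ and copied by reflection. An odd field has components of angular \emph{order} $m\in\{0,4,8,\dots\}$ only.

A \emph{guide} is either the pipe $\{r<1\}$ or the coaxial guide $\{1-d<r<1\}$ of width $d$. In a guide, solutions are sums of the TE and TM modes
\begin{equation}\label{eq:modes}
e^{\mp\kappa z}\,\ez\times\nabla\psi,\qquad e^{\mp\kappa z}(\kappa\nabla\psi\mp k^2\psi\,\ez),\qquad \kappa=\sqrt{k^2-\lambda}.
\end{equation}
Here $\psi$ is an eigenfunction of the cross-section with eigenvalue $k^2>0$. It is a Neumann eigenfunction $f(r)\cos m\theta$ in the TE case and a Dirichlet eigenfunction $f(r)\sin m\theta$ in the TM case. The TEM mode is even, so it does not occur. Every \emph{wavenumber} $k$ exceeds $\max(m,3.8)$.

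The lowest mode $e_0$ of the pipe is simple and has order $0$. In a coaxial guide, $e_m$ denotes the lowest mode of order $m\ge4$. It is TE, and $k/m\to1$ as $m\to\infty$. We call $d$ \emph{generic} if no TE and TM modes of the same order share a wavenumber. All but countably many $d$ are generic, since the wavenumbers are analytic in $d$ and tend to zeros of $J_m'$ and of $J_m$, respectively, as $d\to1$.

By Green's formula the flux of two solutions,
\[
[E,F]=\int_{z=\mathrm{const}}(E\times\curl F-F\times\curl E)\cdot\ez,
\]
is independent of $z$. We normalise the two modes $e_l^\pm$ in \eqref{eq:modes} by factors of equal modulus, so that $[e_l^+,e_n^-]=\delta_{ln}$. Coefficients are vectors in $\ell^2$, with norm $|\cdot|$. We let $\K$ be multiplication by $\kappa_l$, and $\Pi_R$ the projection onto wavenumbers $k\le R$.

\begin{defn}
A \emph{block} is a smooth symmetric domain $G\subset\{r<2\}$ which coincides with a guide (the inlet) for $z<z_-+2$ and with a guide (the outlet) for $z>z_+-2$. We require $G\cap S$ and its complement in $\R^3$ to be connected.
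\end{defn}

On a block consider the form $\q(E)=\|\curl E\|^2+\|\div E\|^2$, with $\gamma E=0$. Its operator is elliptic, so its essential spectrum is determined by the two ends and lies in $[9,\infty)$. Its kernel is trivial: a curl-free field on $G\cap S$, extended by zero, is the gradient of a function vanishing on the connected complement. Its spectrum consists of the positive spectrum of $\curl\curl$ and the spectrum of a scalar Dirichlet Laplacian, which lies above $1$. If $\lambda$ is not an eigenvalue, then $\A$ is an isomorphism from $\mathcal H_0(\curl,G)$ to its dual.

A block may be equipped with a smooth field $\varphi$ supported in a small interior ball; usually $\varphi=0$. We put $\tilde\A=\A+\varphi\langle\varphi,\cdot\rangle$ and call the block \emph{regular} if $\tilde\A$ is invertible. For the equation $\tilde\A E=0$ in a regular block, the incoming coefficients $a$ at $z_-$ and $b$ at $z_+$ determine the outgoing coefficients $\beta$ at $z_-$ and $\alpha$ at $z_+$:
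\begin{equation}\label{eq:scatt}
\beta=R^-a+T'b,\qquad \alpha=Ta+R^+b.
\end{equation}
The four operators are bounded on $\ell^2$.

Whatever lies to the left of a block will be represented by a reflection operator $\rho$ of small norm. The \emph{response} to $a$ is the field with $b=0$ and with incoming coefficients $a+\rho\beta$ in the inlet; we write $\alpha=T^\rho a$. A field with $b=0$ and incoming coefficients $\rho\beta$ is called \emph{$\rho$-outgoing}. The \emph{dual solution} $v$ with datum $c$ has incoming coefficients $c$ in the outlet and $\rho^T\beta_v$ in the inlet. Conservation of flux gives
\begin{equation}\label{eq:recip}
\langle T^\rho a,c\rangle=[E,v]=\langle a,\beta_v\rangle .
\end{equation}

We shall use two standard facts. The first is propagation of smallness. Solutions satisfy the elliptic problem $(\Delta+\lambda)E=0$, with $\gamma E=0$ and $\div E=0$ on the wall. They therefore extend holomorphically near interior points and across flat or circular cylindrical walls, to a distance depending only on the local geometry \cite[Chapter~6]{Mor}. The two-constants theorem then gives
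\begin{equation}\label{eq:small}
\|v\|_{\Sigma'}\le C\|v\|_\Sigma^{\tau}\,\|v\|_{\Sigma''}^{1-\tau}
\end{equation}
whenever every point of $\overline{\Sigma'}$ is joined to a ball in $\Sigma$ by a chain of comparable balls on which the extension is controlled by $\|v\|_{\Sigma''}$. The exponent $\tau>0$ depends only on the lengths of the chains.

The second is Hadamard's formula. If the wall moves with normal velocity $\eta$, and $\dot\A$ is the derivative of the operator pulled back to the fixed domain, then for solutions $E$ and $v$
\begin{equation}\label{eq:had}
\langle\dot\A E,v\rangle=-\int_{\partial G}\eta\,Q(E,v),\qquad Q(E,v)=\curl E\cdot\curl v-\lambda E\cdot v .
\end{equation}
Up to sign, this is also the derivative of $\langle Ta,c\rangle$.

The first lemma lets us pass a prescribed wave through any regular block.

\begin{lem}\label{lem:runge}
For a regular block there is $K$ with the following property. Let $\|\rho\|\le1/K$, $R\ge1$, $u=\Pi_Ru$ and $s\in\R$, with $s=0$ if $\varphi=0$. Then there is $a=\Pi_{KR}a$, with $|a|\le e^{KR}(|u|+|s|)$, whose response $E$ satisfies $\Pi_RT^\rho a=u$ and $\langle\varphi,E\rangle=s$. It depends continuously on $u$, $s$, $\rho$ and on small deformations of the block.
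\end{lem}

\begin{proof}
Let $c=\Pi_Rc$ and $|c|+|s'|=1$, with $s'=0$ if $\varphi=0$. Let $v$ solve $\tilde\A v=s'\varphi$, with the end conditions of a dual solution. As in \eqref{eq:recip},
$\langle T^\rho a,c\rangle\pm s'\langle\varphi,E\rangle=\langle a,\beta_v\rangle$.

The field $v$ is bounded on $z_-<z<z_+$, so $|e^{\K}\beta_v|\le C$. By interpolation, $v$ is $O(|\beta_v|^{1/2})$ on $z_-<z<z_-+\frac12$. By \eqref{eq:small}, it is $O(|\beta_v|^\tau)$ on a segment of the outlet and on a shell around the support of $\varphi$. The first bound gives $|c|\le Ce^{CR}|\beta_v|^\tau$.

Next, $\A v=s''\varphi$ with $s''=s'-\langle\varphi,v\rangle$. Whenever $\varphi\ne0$, we require that $\langle\varphi,F\rangle\neq0$ for some $F$ with $\A F=0$ near the ball; this holds for the only non-zero $\varphi$ we use, that of Lemma~\ref{lem:res}. Testing against a cut-off of $F$ gives $|s''|\le C|\beta_v|^\tau$. The same bound follows for $v$ inside the small ball, and hence for $s'$.

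Thus $|\beta_v|\ge e^{-CR}$. Since $|e^\K\beta_v|\le C$, we have $|\Pi_{KR}\beta_v|\ge e^{-KR}$ for large $K$. The lemma follows by duality, on taking the solution $a$ of least norm.
\end{proof}

To construct the resonators and transducers we need certain couplings not to vanish.

\begin{lem}\label{lem:couple}
Let $E$ be a non-zero outgoing solution in the outlet, and let $E_1$ be the sum of its terms of least wavenumber. Let $v$ be a solution whose incoming part in the outlet is a TE mode $e$. Then $Q(E,v)\not\equiv0$ on $\{r=1,\ z>z_0\}$, for every $z_0$, in each of the following cases:
\begin{enumerate}
\item $E_1$ contains a TE mode, and either $e$ or $E_1$ has order $0$;
\item $e$ is the lowest mode of order $m\ge4$, and the part of $E_1$ of order $m$ is a single mode other than $e$.
\end{enumerate}
\end{lem}

\begin{proof}
The leading term as $z\to\infty$ is $Q(E_1,e^-)$. We compute it from \eqref{eq:modes}, omitting exponential factors and marking the data of $e$ by a subscript. In case (1) it equals $k^2k_e^2\psi\psi_e$, where $\psi$ is the TE potential of $E_1$. This does not vanish identically on $r=1$. In case (2) its integral over $\theta$ is
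\[
\pi f(1)f_e(1)\bigl(k^2k_e^2-m^2(\kappa\kappa_e+\lambda)\bigr)\qquad\text{or}\qquad \pi m\lambda(\kappa_e-\kappa)f'(1)f_e(1),
\]
according as the mode is TE or TM. Both are non-zero, because $\kappa\kappa_e+\lambda\le kk_e$, $kk_e>m^2$ and $\kappa>\kappa_e$.
\end{proof}

\begin{lem}[Resonators]\label{lem:res}
Given $d$, there is $\Lambda_1>0$ such that for almost every $\lambda\in(0,\Lambda_1)$ the following holds. There is a smooth family of regular blocks $(G_\delta,\varphi)$, with $\delta$ in a compact interval $I$, leading from the coaxial guide of width $d$ to the pipe, such that:
\begin{enumerate}
\item $\q$ has at most one eigenvalue in $[0,2\Lambda_1]$, counting multiplicity;
\item $E_\delta=\tilde\A^{-1}\varphi$ has a non-zero $e_0$ coefficient in the outlet;
\item $\langle\varphi,E_\delta\rangle-1$ has opposite signs at the two ends of $I$.
\end{enumerate}
\end{lem}

\begin{proof}
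Let the inner conductor of the coaxial guide end, so that the guide continues as the pipe. Let $y$ be the distance from the face $\theta=0$. Remove from the pipe a rod in $S$ which leaves the outer wall and reaches this face, near which it is $D\times\{y\ge0\}$ for a disc $D$. Call the result $G_0$, and obtain $G_\delta$ by restoring the gap $D\times(0,\delta)$.

For $E\in\mathcal H_0(\curl,G_\delta)$ put $V=\int_0^\delta E_y\,dy$ on $D$. In the gap let $\psi=\int_0^y(E_y-V/\delta)$ and $E'=E-\nabla\psi$. Then $E'_y=V/\delta$, while $\nabla V$ and the other components of $E'$ are integrals in $y$ of components of $\curl E$. If $\int_DV=0$, Poincar\'e's inequality on $D$ gives $\|E'\|\le C\|\curl E\|$, uniformly in $\delta$.

Extend $\psi$ and $E'$ across $\partial D\times(0,\delta)$ by reflection and a fixed cut-off in the variables of $D$, and by zero for $y>\delta$. Then $E-\nabla\psi-E'$ belongs to $\mathcal H_0(\curl,G_0)$, so it is within $C\|\curl E\|$ of a gradient. Hence $\dist(E,\nabla H_0^1)\le C\|\curl E\|$ on a hyperplane, and the second min-max value of $\q$ is bounded below uniformly in $\delta$.

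Now multiply $\nabla\bigl(y/(y+\dist(\cdot,\text{rod}))\bigr)$ by a fixed cut-off equal to $1$ near $\overline D$. This field has bounded curl and $V=1$, whereas gradients have $V=0$. So the first eigenvalue satisfies $\lambda_1(\delta)\le C\delta$. We round the rim of the rod at scale $\delta$. This is a uniformly bi-Lipschitz change, which preserves both estimates. By Sard's theorem, almost every small $\lambda$ equals $\lambda_1(\delta_*)$ for some $\delta_*$ with $\lambda_1'(\delta_*)\ne0$.

Consider all sufficiently small compactly supported displacements of the wall of the pipe beyond the rod, with $\delta_*$ readjusted so that the eigenvalue remains $\lambda$. Choose one for which the least wavenumber of the eigenfunction $E$ in the outlet is minimal. Suppose that $E_1$ is not a multiple of $e_0$. Then Lemma~\ref{lem:couple} applies with a mode $e$ of smaller wavenumber: use case (1) if $E_1$ contains a TE mode, and case (2) otherwise.

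As $E$ has no $e$ component, the Fredholm alternative provides a solution $v$ whose only incoming wave is $e$ in the outlet. By adding a multiple of $E$ we arrange that $\langle\partial_\delta\A\,E,v\rangle=0$. By minimality the $e$ coefficient remains zero under every further small displacement $\eta$. Differentiating the eigenvalue equation and testing against $v$ gives $\int\eta\,Q(E,v)=0$ for all $\eta$, a contradiction. So $E$ contains $e_0$.

Choose $\varphi$ with $\langle\varphi,E\rangle\ne0$. At $\delta_*$ the operator $\tilde\A$ is injective and Fredholm of index zero, and $E_{\delta_*}=E/\langle\varphi,E\rangle$. This gives (2) near $\delta_*$. Finally, $1-\langle\varphi,E_\delta\rangle=(1+\langle\varphi,\A^{-1}\varphi\rangle)^{-1}$ has the sign of $\lambda_1(\delta)-\lambda$ for $\delta$ near $\delta_*$, which gives (3).
\end{proof}

\begin{lem}[Transducers]\label{lem:trans}
Let $d$ be generic and let $m$ be a positive multiple of $4$. There is a block $G'$ from the pipe to the coaxial guide of width $1/m$, and a block $G''$ from the latter to the coaxial guide of width $d$, both with $\q\ge1$, with the following property. The unique term of least wavenumber in $Te_0$ for $G'$, and in $Te_m$ for $G''$, is a non-zero multiple of $e_m$.
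\end{lem}

\begin{proof}
Start from any rotationally invariant blocks in $\{r<1\}$ with these ends. They satisfy $\q\ge5$. Indeed, odd fields of order $0$ are azimuthal and vanish on the wall. For a field of order $n\ge4$, Cartan's formula for the Lie derivative along $\partial_\theta$ shows that it is within $\|\curl E\|/n$ of $\nabla H^1_0$.

In $G'$ the vector $Te_0$ has order $0$, and is non-zero by analyticity. By Lemma~\ref{lem:couple}(1) and \eqref{eq:had}, a small displacement $\eta(z)\cos m\theta$ gives it a non-zero $e_m$ coefficient. By symmetry only orders divisible by $m$ appear. Among these $e_m$ is strictly lowest, since modes of order $0$ have $k\ge\pi m$.

In $G''$ the vector $Te_m$ has order $m$. If its $e_m$ coefficient vanishes, a small rotationally invariant displacement makes it non-zero, by Lemma~\ref{lem:couple}(2).
\end{proof}

\section{Proof of the main result}

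We first construct the amplifier, and then join the blocks together.

Put $x=(x_1,x_2)=(\theta-\pi/8,\ r-1/2)$, and define $\Phi_\infty$ by $\Phi_\infty'(r)=\sqrt{r^{-2}-1}$ and $\Phi_\infty(1/2)=0$. Fix a smooth conducting \emph{pin} in $S\cap\{z<2\}$, attached to the wall of the pipe in $1<z<2$. We require that its part in $z\le1$ be contained in
\[
\{z\ge\Phi_\infty(r)+|x|^2,\ |x|\le1/10\},
\]
and that it coincide with this set near its tip $x=0$, $z=0$.

For small $d$, the \emph{amplifier} is the following block, with $z_-=-6$ and $z_+=9$.
\begin{itemize}
\item For $z<-3$ and for $z>6$ it is the coaxial guide of width $d$.
\item For $-3<z<5$ it is the pipe with the pin removed.
\item For $5\le z\le6$ it is a union of disjoint straight tubes of radius $d/10$, joining points $(X_i,5)$ to points $(Y_i,6)$.
\end{itemize}
The $Y_i$ lie on the circle $r=1-d/2$, every point of which is within $3d$ of one of them. The $X_i$ lie in a disc $r<C\sqrt d$, with $C$ absolute. Both families are $d$-separated and at distance at least $d$ from the faces of $S$. This is possible because there are $O(1/d)$ points.

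We pair the points in $S$ so as to minimise $\sum|X_i-Y_i|^2$. Then $(X_i-X_j)\cdot(Y_i-Y_j)\ge0$, so at each height the axes are at least $d/\sqrt2$ apart and the tubes are indeed disjoint. The edges at $z=5$ and $z=6$ are rounded within a distance $d/100$. The rim of the inner conductor at $z=-3$ is rounded, in a rotationally invariant way, within a distance $d_1(d)$ chosen in Appendix~\ref{sec:app}.

Fix a cut-off $0\le\chi\le1$, equal to $1$ on the unit ball and supported in the ball of radius $2$, with $|\hat\chi(\xi)|\le Ce^{-|\xi|^{4/5}}$. Write $\chi_\ell=\chi(\cdot/\ell)$. Let $\G_n$ be the space of real $2\pi$-periodic trigonometric polynomials in $x$ with frequencies $|\xi|\le2n$, normed by the sum of the moduli of the coefficients.

\begin{defn}
Given $\ell$, $\Gamma$ and $m_*$, a \emph{profile} is a family $(g_n)_{n\in\mathcal N}$ with $g_n\in\G_n$ and $\|g_n\|\le e^{-\sqrt n}$. Here $\mathcal N=\{n_0\Gamma^s:s=0,1,\dots\}$, and $n_0\ge m_*$ is a multiple of $4$. The amplifier with this profile is obtained by replacing the tip of the pin by the $C^\infty$ surface
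\[
z=\Phi_\infty(r)+|x|^2+\chi_\ell(x)\sum_{n\in\mathcal N}g_n(x).
\]
\end{defn}

We fix $m\in\mathcal N$ and the $g_n$ with $n\ne m$, and treat $g=g_m$ as a control. The data $\rho$ and $a$ will satisfy
\begin{equation}\label{eq:H}
\|\rho e^{K\K}\|\le1,\qquad |a-e_m|\le e^{-Km}.
\end{equation}
Let $Z$ be the part $2<z<3$ of the pipe.

A smooth pin scatters into the low modes an amount which is small, but not exponentially small. The next result, proved in Appendix~\ref{sec:app}, makes the scattered wave exponentially small. It also shows that a change of $g$ can then imitate any source near the tip.

\begin{prop}\label{prop:sharp}
There are absolute constants $\ell,\eps>0$ and $\Gamma\in\mathbb N$, and a fixed ball $B$ in the pipe near the tip of the pin, with the following property. Let $d$ be small and let $\lambda$ not be an eigenvalue of the unperturbed amplifier. Let $K$ and $m_*$ be large, and assume \eqref{eq:H}. Then there are $\mu\in[1,e^{8m}]$ and $g^0\in\G_m$, with $\|g^0\|\le e^{-2\sqrt m}$, such that the response $E(g)$ to $\mu a$ satisfies:
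\begin{enumerate}
\item $\|E(g^0)\|_Z\le m^Ce^{-\eps m}$;
\item if $j\in L^2(B)$ and $F$ is the $\rho$-outgoing solution of $\A F=j$ for $g=g^0$, then there is $\dot g\in\G_m$ with
\[
\|\dot g\|\le e^{\eps m/10}\|j\|,\qquad\|F+E'(g^0)\dot g\|_Z\le e^{-9\eps m/10}\|j\|;
\]
\item $\|E''(g)\|_Z\le m^C$ whenever $\|g-g^0\|\le m^{-C}$.
\end{enumerate}
Both $\mu$ and $g^0$ depend continuously on $a$, $\rho$ and $(g_n)_{n\ne m}$.
\end{prop}

The constant $\eps$ is small, so the pin alone controls only wavenumbers much smaller than $m$. The tubes compensate for this: seen from the pin, a wave of wavenumber $R$ in the outlet behaves like one of wavenumber $R\sqrt d$.

\begin{lem}\label{lem:doubling}
There is an absolute constant $C_0$ such that the dual solution of the amplifier with datum $c=\Pi_Rc$, $R\ge1$, satisfies
\[
\|v\|_Z\le Ce^{C_0R\sqrt d}\|v\|_B,\qquad |c|\le Ce^{CR}\|v\|_Z .
\]
Here $C$ depends on $d$ and $\lambda$, but not on $R$, the profile or the small operator $\rho$.
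\end{lem}

\begin{proof}
Constants implicit in $\lesssim$ may depend on $d$ and $\lambda$. The constant $C_0$ is absolute and may change from line to line. Let $o=(0,0,5)$, and choose $s=C_0\sqrt d$ so that the mouths of the tubes lie within $s/2$ of $o$. We use four families of cuts:
\begin{align*}
\Sigma_1(t)&=\{t<z<t+d\},&&6+d\le t\le6+4d,\\
\Sigma_2(t)&=\text{tube pieces of length $d$ centred at height $t$},&&5+2d\le t\le6-2d,\\
\Sigma_3(t)&=\{t-d<z<t\},&&3\le t\le5-d,\\
\Sigma_4(t)&=\{t<|X-o|<2t,\ z<5\},&&s\le t\le1/8.
\end{align*}
The functions $N_i(t)=\|v\|_{\Sigma_i(t)}$ have two properties.

(a) The norm of $v$ on the part of $\{z>z_-\}$ lying on the inlet side of $\Sigma_i(t)$ is $\lesssim N_i(t)$. To see this, cut $v$ off within $\Sigma_i(t)$, and use Caccioppoli's inequality and the invertibility of $\A$ on $\rho^T$-outgoing fields.

(b) Each $N_i$ is comparable to a log-convex function of $t$, or of $\log t$ if $i=4$. For $i\le3$, distinct modes are orthogonal, and the angle between $e_l^+$ and $e_l^-$ on a cut is bounded below. So $N_i^2$ is comparable to a sum of exponentials with positive coefficients. For $i=4$, reflect $v$ across $z=5$ and expand its Cartesian components in spherical harmonics. The radial factors are $t^n(1+O(\lambda))$ and $t^{-n-1}(1+O(\lambda))$, uniformly in $n$, and the same argument applies.

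Since $c=\Pi_Rc$, we have $N_1(6+4d)\lesssim e^{3Rd}N_1(6+d)$. Every point of $\Sigma_1(6+d)$ is within $O(d)$ of a tube, and is reached from it by a chain of absolutely bounded length. So \eqref{eq:small} and (a) give, with an absolute exponent,
\[
N_1(6+d)\lesssim N_2(6-5d)^\tau N_1(6+4d)^{1-\tau}.
\]
It follows that $N_2(6-2d)\lesssim N_1(6+d)\lesssim e^{C_0Rd}N_2(6-5d)$. By (b), $N_2(5+5d)\lesssim e^{C_0Rd}N_2(5+2d)$. The same argument at the other end of the tubes gives
\[
N_3(5-d)\lesssim N_2(5+2d)\lesssim e^{C_0Rd}N_3(5-4d).
\]
By (b) again, $N_3(5-4d)\lesssim e^{C_0Rt}N_3(5-t)$ for $4d\le t\le2$. Together with (a), this yields
\[
N_4(s)\lesssim N_2(5+2d)\lesssim e^{C_0Rs}N_3(5-8s)\lesssim e^{C_0Rs}N_4(4s).
\]
By (b), $N_4(1/32)\lesssim e^{C_0Rs}N_4(1/8)$. Also $N_4(1/8)\lesssim\|v\|_B^\tau N_4(1/32)^{1-\tau}$, with an absolute exponent. Since $\|v\|_Z\lesssim N_4(1/32)$, the first estimate follows. The same inequalities give $|c|\lesssim e^{CR}N_1(6+d)\lesssim e^{CR}N_3(3)$, which implies the second.
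\end{proof}

From now on $d$ is fixed, generic, and so small that $8C_0\sqrt d<\eps/20$.

\begin{prop}\label{prop:amp}
Let $\lambda$ not be an eigenvalue of the unperturbed amplifier, let $K$ and $m_*$ be large, and assume \eqref{eq:H}. For every $u=\Pi_{8m}u$ with $|u|\le e^{-Km}$ there is $g_m\in\G_m$, with $\|g_m\|\le e^{-\sqrt m}$, such that $\Pi_{8m}T^\rho a=u$. It depends continuously on $u$, $a$, $\rho$ and $(g_n)_{n\ne m}$.
\end{prop}

\begin{proof}
Let $\mathcal V$ be the space of dual solutions, for $g=g^0$, with data $c=\Pi_{8m}c$. We norm it by $\|v\|_Z$. Define $\Psi\colon\G_m\to\mathcal V^*$ by $\Psi(g)v=[E(g),v]$, the flux being computed in $Z$. Both fields are solutions for $z>2$, so $\Psi(g)v=\mu\langle T^\rho a,c\rangle$ for every $g$.

Apply Proposition~\ref{prop:sharp}(2) with $j=v|_B/\|v\|_B$. Green's formula gives $|[F,v]|\ge\|v\|_B$. Hence, by Lemma~\ref{lem:doubling},
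\[
|(\Psi'(g^0)\dot g)v|\ge\|v\|_B-Ce^{-9\eps m/10}\|v\|_Z\ge e^{-\eps m/10}\|v\|_Z .
\]
So the least-norm right inverse of $\Psi'(g^0)$, taken with respect to a Euclidean norm on $\G_m$, is bounded by $m^Ce^{\eps m/5}$.

We have $\|\Psi(g^0)\|\le m^Ce^{-\eps m}$ and $\|\Psi''\|\le m^C$. By the second estimate of Lemma~\ref{lem:doubling}, the target $v\mapsto\mu\langle u,c\rangle$ has norm at most $e^{-\eps m}$ if $K$ is large. The contraction principle now gives a solution in the ball $\|g-g^0\|\le e^{-\eps m/2}$, depending continuously on the data.
\end{proof}

It remains to assemble the blocks.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $0<\Lambda<\min(\Lambda_1,1/2)$ so that $\q\ge3\Lambda$ on the unperturbed amplifier. After a dilation we may assume that $\omega_*^2<\Lambda$ and that Lemma~\ref{lem:res} applies to each $\lambda_i=\omega_i^2$. Take $K$ and $m_*$ valid for all the $\lambda_i$, and such that $\q\ge2\Lambda$ for all profiles. Fix a multiple $m_0\ge m_*$ of $4$.

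\emph{The domain.} One period consists of $N$ sections. The $i$-th section contains, in this order, the resonator for $\lambda_i$, with parameter $\delta_i\in I_i$, the two transducers for $\lambda_i$ and $m_0$, and $q$ amplifiers. The blocks are truncated at $z_\pm$ and joined by straight guides. The guides after the first three blocks have lengths $L'''\gg L''\gg L'$, and those after the amplifiers have length $L\le L'$. We choose $L,L',L'',L''',q$ large, in this order. The $l$-th amplifier of each section has a profile indexed by $\{2^{l-1}\Gamma^sm_0:s\ge0\}$. This defines a smooth periodic waveguide $\tilde\Omega$.

For the moment fix all these parameters and one index $i$. We work at $\lambda=\lambda_i$, and equip only the resonators of type $i$ with their fields $\varphi$. These are translates $\varphi_n$, $n\in\mathbb Z$, of one field. All blocks are then regular, if the intervals $I_i$ are short enough. Number the blocks by $j\in\mathbb Z$, so that block $0$ contains $\varphi_0$. Let $L_j$ be the length of the guide after block $j$, and put $D_j=e^{-L_j\K}$.

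For large $L$, the recursion
\[
\rho_{j+1}=D_j\bigl(R_j^++T_j\rho_j(I-R_j^-\rho_j)^{-1}T_j'\bigr)D_j
\]
has a unique small bounded solution, by contraction. It satisfies $\|\rho_{j+1}e^{K\K}\|\le e^{-L_j}$. By \eqref{eq:scatt}, a wave $\beta$ leaving block $j$ to the left continues through all earlier blocks, decays geometrically, and returns as $\rho_j\beta$.

Let $E^{(0)}$ be the $\rho_0$-outgoing solution of $\tilde\A E=\varphi_0$ in block $0$. If $E^{(j)}$ has outlet coefficients $\alpha_j$, put $a_{j+1}=D_j\alpha_j$ and let $E^{(j+1)}$ be the response of block $j+1$ to $a_{j+1}$. Continue each $E^{(j)}$ to the left as above, to the right as far as block $j+1$, and by zero beyond. The jumps cancel. So if $a_j$ decays exponentially, then $E=\sum_{j\ge0}E^{(j)}$ decays exponentially in both directions and
\begin{equation}\label{eq:global}
\A E+\sum_n\sigma_n\varphi_n=\varphi_0,\qquad\sigma_n=\langle\varphi_n,E\rangle .
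\end{equation}
We shall choose the parameters so that $a_j$ does decay, $\sigma_0=1$, and $\sigma_n=0$ for $n\ge1$.

\emph{The first three blocks.} By Lemma~\ref{lem:res}(2), $a_1$ is a non-zero multiple of $e_0+O(e^{-cL'''})$. By Lemma~\ref{lem:trans}, $a_2$ is a non-zero multiple of $e_{m_0}+O(e^{-cL''})$, provided that $L'''\gg L''$. Likewise, if $L''\gg L'\gg1$, then
\[
a_3=A_3(e_{m_0}+O(e^{-cL'})),\qquad0<|A_3|\le1,
\]
and $a_3/A_3$ satisfies \eqref{eq:H} with $m=m_0$.

\emph{Passing an amplifier.} Suppose that block $j$ is an amplifier and that $a_j/A_j$ satisfies \eqref{eq:H}. Let $u=\Pi_{3m}u$, with $|u|\le e^{3m}$. Apply Proposition~\ref{prop:amp} with the target $e^{-5mL}D_j^{-1}u$, whose norm is at most $e^{-mL}$. The uncontrolled modes are damped by $e^{-7mL}$ in the next guide. Hence
\begin{equation}\label{eq:deliver}
|a_{j+1}/A_{j+1}-u|\le e^{-mL},\qquad A_{j+1}=e^{-5mL}A_j .
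\end{equation}
If the next block is an amplifier we take $u=e_{2m}$, and \eqref{eq:H} then holds there with $2m$ in place of $m$.

\emph{Passing the other blocks.} For these we put $A_{j+1}=A_j$. An \emph{$R$-request} at block $j$ is a vector $u=\Pi_Ru$ with $|u|\le e^R$. It is \emph{met} if $|a_j/A_j-u|\le e^{-R}$.

Let $u$ be an $R$-request at block $j+1$. Apply Lemma~\ref{lem:runge} to block $j$, with $12R$ in place of $R$ and with target $D_j^{-1}u$. If the block contains $\varphi_n$, prescribe also a number $s_n$ with $|s_n|\le e^R$. We obtain an input $u'$ with $|u'|\le e^{CR+RL_j}$, where $C$ is independent of the lengths. Its uncontrolled output is damped by $e^{-6RL_j}$. So $u'$ is a $C_1R$-request, with $C_1$ depending on the lengths but not on $q$, and if $u'$ is met then so is $u$. In the resonators of type $i$ we also have $\langle\varphi_n,E^{(j)}\rangle=A_j(s_n+O(e^{-R}))$.

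Condition \eqref{eq:H} at the first amplifier of a section says that the $Km$-request $e_m$ is met. It therefore follows from a $C_1^3Km$-request at the resonator of that section. Choose $q$ with $2^{q-1}\ge C_1^3K\Gamma$. By \eqref{eq:deliver}, we can then arrange that in the $s$-th section after the initial one the wave reaches the $l$-th amplifier with
\[
m=2^{l-1}\Gamma^sm_0 .
\]
For a given amplifier in the period, each $s\ge0$ arises from exactly one index $i$ and one position $j$. Thus every polynomial of every profile is used exactly once.

\emph{The fixed point.} The unknowns are all the profiles, the $\delta_i$, and the numbers $s_n$, $n\ge1$, for each $i$. They range over a countable product of finite-dimensional compact convex sets. Given their values, compute the $\rho_j$ and the requests, and run the above construction for each $i$. At each amplifier, use the new polynomial supplied by Proposition~\ref{prop:amp} and the old values of the others. This defines new profiles and exponentially decaying $a_j$. It also defines numbers $\sigma_n=\sum_j\langle\varphi_n,E^{(j)}\rangle$.

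If $\varphi_n$, $n\ge1$, lies in block $j$, then the later fields contribute at most $Ce^{-L}e^R|A_j|$ to $\sigma_n$. So $s_n-\sigma_n/A_j$ lies in $[-e^R,e^R]$, and we take it as the new $s_n$.

Similarly, $\sigma_0=\langle\varphi,E_{\delta_i}\rangle+O(e^{-L})$. As the new $\delta_i$ we take the point of $I_i$ nearest to $\delta_i\pm(\sigma_0-1)$. By Lemma~\ref{lem:res}(3), the sign can be chosen so that both ends of $I_i$ move inwards.

Coordinatewise convergence of profiles implies convergence in $C^\infty$, and all the sums converge uniformly. Our map is therefore continuous, and it has a fixed point by the Schauder--Tychonoff theorem. At this point, for every $i$, \eqref{eq:global} holds with $\sigma_0=1$ and $\sigma_n=0$ for $n\ge1$.

The operator on the left of \eqref{eq:global} is symmetric and periodic. Testing the equation against the translates of $E$ gives $\sigma_{-n}=\sigma_n$. Hence $\A E=0$, and $E\ne0$ because $\sigma_0=1$. With $H=\curl E/(i\omega)$ we obtain eigenfunctions for $\omega=\pm\omega_i$. Their translates span an infinite-dimensional space. This proves (2).

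\emph{The rest of the spectrum.} Let $\Omega=\tilde\Omega\cap S$. The wall of $\tilde\Omega$ meets the faces of $S$ orthogonally, so $\Omega$ is a piecewise smooth periodic waveguide. The fields just constructed are eigenfunctions in $\Omega$. Their Floquet transforms are analytic in the quasi-momentum and not identically zero. By continuity of the eigenvalues, $\lambda_1,\dots,\lambda_N$ are therefore eigenvalues of every Floquet fibre of $\q$.

Take a periodic partition $\sum_j\zeta_j(z)^2=1$, with $\zeta_j$ supported in block $j$ and its two adjacent guides, and with $|\zeta_j'|\le C/L$. Then, over one period,
\[
\q(E)\ge\sum_j\q(\zeta_jE)-CL^{-2}\|E\|^2 .
\]
On each block $\q\ge2\Lambda$, subject to one linear condition in the case of a resonator. By the min-max principle, every fibre has at most $N$ eigenvalues in $[0,\Lambda]$. These must be $\lambda_1,\dots,\lambda_N$, and (1) follows.
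\end{proof}

\appendix
\section{The boundary layer at the tip of the pin}\label{sec:app}

Here we prove Proposition~\ref{prop:sharp}. We choose absolute constants $1\gg c_0\gg\vartheta\gg\ell\gg\eps$, in this order, and an integer $\Gamma\ge(16/c_0)^2$. The threshold $m_*$ is chosen last and may depend on $d$ and $\lambda$. The proof has five steps. In the first four, the pin carries only the $g_n$ with $n<m$. This perturbation is bounded in every $C^k$, and is as small as we wish in $C^{10}$.

\smallskip
\textit{Step (1): the incident wave.} Let $k$ be the first positive zero of $J_m'$, and put
\[
\kappa'=\frac{\sqrt{k^2-\lambda}}m,\qquad\Phi(r)=\frac1m\log\frac{J_m(kr)}{J_m(k/2)} .
\]
We have $\kappa'\to1$. By Debye's expansion \cite[Chapter~8]{Wa}, $\Phi\to\Phi_\infty$ on a complex neighbourhood of $[0.3,0.7]$, and $J_m(k/2)\ge e^{-0.46m}$. Bessel's equation gives
\begin{equation}\label{eq:eik}
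\Phi'^2+\kappa'^2=r^{-2}+O(1/m).
\end{equation}
Let $x_3=\kappa'z-\Phi(r)+\mathrm{const}$. Near the tip the wall is a graph $x_3=h(x)$, with $h$ close to $|x|^2$ in $C^{10}$. We choose the small constant so that $\min h=0$. Put $t=h(x)-x_3$, so that the domain is $t>0$. The field
\[
U=\im\bigl(e^{m(i\theta-x_3)}p\bigr),\qquad p=r^{-1}dr+ir\Phi'\,d\theta,
\]
is a multiple of the lowest mode of order $m$ of the pipe.

Consider the rotationally invariant block formed by the inlet of the amplifier and a semi-infinite pipe without a pin. We claim that, for some $\mu\in[1,e^{8m}]$ and a suitable sign convention for $e_m$, its solution $E^h$ with incoming wave $\mu e_m$ satisfies
\begin{equation}\label{eq:head}
\begin{aligned}
|\partial^\alpha(E^h-U)|&\le C_\alpha e^{-cm}e^{-mx_3}&&\text{for }|r-\tfrac12|\le0.15,\ z\ge-\tfrac12,\\
|\partial^\alpha E^h|&\le C_\alpha e^{-m/2}&&\text{for }z\ge1,
\end{aligned}
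\end{equation}
where $c=c(d)>0$.

The lowest Neumann eigenvalues of order $m$ of the disc and of the annulus are both $m^2(1+o(1))$. By Agmon's estimate, both normalised eigenfunctions are $O(e^{-cm})$ on $r\le1-d/2$. After a cut-off, each is an approximate eigenfunction for the other problem. The eigenvalues of the disc of order $m$ are at least $1$ apart, so the two eigenpairs agree up to $O(e^{-cm})$.

Glue the two modes within $|z+3|\le2d_1$, where $d_1\ll c(d)$, and correct the result by $\A^{-1}$. At $z=-3+2d_1$, the coefficients of $E^h-U$ are then $O(e^{-cm})$ relative to that of $U$, with a smaller $c$.

For $y'\ge y$ and $y\le m$ we have $|J_m(y')|\le Cm^{1/3}(y'/y)^mJ_m(y)$. Indeed, $y^{-m}J_m(y)$ decreases on $(0,m]$, $J_m(m)\ge cm^{-1/3}$ and $|J_m|\le1$. So, relative to $U$, a mode of wavenumber $k_l\ge k$ gains at most $k_l^Ce^{k_l-k}$ from its radial factor. It loses at least $e^{-2(k_l-k)}$ before reaching $z=-3/4$. Summation over $l$ and interior estimates at scale $1/m$ give \eqref{eq:head}.

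\smallskip
\textit{Step (2): boundary layers.} Let $f\in H^2(\R^2;\R^2)$ either have Fourier transform supported in $|\xi|\ge2c_0m$, or be equal to $f_0=-\chi_{4\ell}\im(e^{im\theta}\gamma p)$. We construct a field $w$ on $\{|x|<4\ell,\ t>0\}$, linear in $f$, such that $\gamma w=e^{-mh}f$ and
\begin{equation}\label{eq:layer}
\|e^{m(h+\vartheta t)}w\|_{\mathcal H(\curl)}+e^{4\sqrt m}\|e^{m(h+\vartheta t)}\A w\|_{L^2}\le m^C\|f\|_{H^2}.
\end{equation}

Write the boundary value problem $(-\Delta-\lambda,\gamma,\div)$ in the coordinates $(x,t)$ and the cylindrical frame, and conjugate it by $e^{m(h+\vartheta t)}$. Its coefficients do not depend on $t$. They are polynomials in $m$ and in the derivatives of $h$, with uniformly analytic coefficients. Let $P_0$ be the principal part of the unconjugated problem, frozen at $x=0$ and $\nabla h=0$. Multiply the difference between the conjugated problem and $P_0$ by $\chi_{4\ell}$, and call the result $P_1$.

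We add to the interior operator the Fourier multiplier $\Theta=(c_0^2m^2-|\xi|^2)_+$ in $x$. On $\R^2\times\R_+$ use the norm
\[
\|u\|^2=\int\sum_{l\le2}(m+|\xi|)^{4-2l}\|\partial_t^l\hat u(\xi,\cdot)\|^2\,d\xi,
\]
with $L^2$ and the corresponding trace norms for the data. After a linear change of variables, $P_0+\Theta$ consists, for each $\xi$, of two Dirichlet problems and one Neumann problem for $-\partial_t^2+b^2$, with $b$ comparable to $m+|\xi|$. So it is invertible, with a bound depending only on $c_0$. This remains true if any weight $e^{\varrho(\xi)}$ is inserted in the norms.

Let
\[
\varpi(y)=\min\Bigl(\frac{4y}{c_0\sqrt m},\ y^{3/4}\Bigr),\qquad\varrho(\xi)=\varpi\bigl((2c_0m-|\xi|)_+\bigr).
\]
Since $\varpi$ is subadditive, multiplication by a function $b(x)$ is bounded in the weighted spaces by the algebra norm
\[
|b|_\varpi=\int e^{\varpi(|\xi|)}(1+|\xi|/m)^2|\hat b(\xi)|\,d\xi .
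\]
For $n\le m/\Gamma$ we have $\varpi(2n)\le\sqrt n/2$. So the perturbation of the pin, and its first three derivatives, have norm at most $C_\ell\sum_nn^3e^{-\sqrt n/2}$, which is as small as we wish. For the product of a cut-off and a uniformly analytic function, $|b|_\varpi-\int|\hat b|\to0$ as $m\to\infty$, by dominated convergence.

Consequently $P_1$ has norm $O(\ell+\vartheta)+o(1)$ as $m_*\to\infty$, and $P_0+\Theta+P_1$ is inverted by a Neumann series. Let $u$ solve this problem with data $(0,f,0)$. Both kinds of datum have weighted norm at most $m^C\|f\|_{H^2}$, and $\varrho\ge4\sqrt m$ on the support of $\Theta$. Therefore $\|\Theta u\|\le m^Ce^{-4\sqrt m}\|f\|_{H^2}$.

Put $\tilde u=e^{-m(h+\vartheta t)}u$ and $w=\tilde u+\lambda^{-1}\nabla\div\tilde u$. Since $\div\tilde u$ vanishes on the wall, $\gamma w=\gamma\tilde u$. The identity
\begin{equation}\label{eq:helm}
\A(\tilde u+\lambda^{-1}\nabla\div\tilde u)=(-\Delta-\lambda)\tilde u
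\end{equation}
now gives \eqref{eq:layer}.

For $f=f_0$ we also need the usual boundary layer expansion. Insert a series $e^{im\theta}\sum_lm^{-l}u_l(x,mt)$ into the problem $P_0+P_1$. At each order, and for each $x$, this gives an ordinary differential problem on the half-line. It is a small perturbation of the invertible one at $\xi=(m,0)$, so it has a unique exponentially decaying solution, smooth in $x$. The multiplier $\Theta$ is $O(m^{-\infty})$ on each term. Thus the imaginary part of the series is an asymptotic expansion of $u$.

For $|x|<4\ell$, the divergence of the corresponding series for $\tilde u$ solves a scalar problem with zero Dirichlet data, and so vanishes term by term. Hence, for any fixed $M$, a truncation $w_*$ of this series agrees with $w$ up to $O(m^{-M})$ in the first norm of \eqref{eq:layer}. The smooth field $E_*=U+w_*$ satisfies $\gamma E_*=0$, and $\A E_*$ and its first derivatives are $O(m^{-M}e^{-m(h+\vartheta t)})$.

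The leading term of $w_*$ is the plane wave reflected by the tangent plane. So on the wall the normal part of $E_*$ and the tangential part of $\curl E_*$ are twice those of $U$, up to errors $O(1/m)$ and $O(1)$ in the respective amplitudes. These errors are measured in $C^1$, and their constants are \emph{absolute}. Indeed, for $|x|<4\ell$ the terms of $w_*$ are determined locally by $h$ and $\Phi$, and do not involve $c_0$, $\vartheta$ or $\ell$.

\smallskip
\textit{Step (3): moving the wall.} For $g\in\G_m$ let $X_g=\chi_\ell(x)\chi(mt)g(x)\,\partial_z$, and put $\mathcal Tg=e^{mh}\gamma(\mathcal L_{X_g}E_*)$, where $\mathcal L$ is the Lie derivative. We claim that for every $f\in L^2$ there are $g\in\G_m$ and $f_1$, linear in $f$, with $f_1$ supported in $|x|\ge\ell/2$, such that
\begin{equation}\label{eq:low}
(f+\mathcal Tg+f_1)^\wedge=0\ \text{ on }|\xi|<2c_0m,\qquad\|g\|+\|f_1\|_{H^2}\le m^C\|f\|.
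\end{equation}

Let $n=dx_3-dh$, $\zeta=i\,d\theta-dx_3$ and $b=\kappa'\chi_\ell g/|n|^2$. On the wall, $X_g-bn$ is tangent, so it does not contribute to $\mathcal Tg$. Cartan's formula and Step (2) give
\begin{gather*}
\mathcal Tg=2\im\bigl(e^{im\theta}(mb\,p_1+p_0\,db)\bigr),\\
p_0=p\cdot n+O(1/m),\qquad p_1=(\zeta\cdot n)\gamma p+O(1/m).
\end{gather*}
The amplitudes $p_0$ and $p_1$ are bounded in every $C^k$. For a real vector field $J$ on $\R^2$,
\[
\int\mathcal Tg\cdot J=2\int b\,\im(e^{im\theta}\mathcal MJ),\qquad\mathcal MJ=mp_1\cdot J-imp_0J_1-\div(p_0J).
\]
Write $h_j=\partial_jh$ and $\varsigma=1+ih_1$. By \eqref{eq:eik},
\[
p\cdot n=-\frac{\Phi'\varsigma+h_2}r,\qquad\zeta\cdot n=-\frac\varsigma{r^2}-\Phi'h_2+O(1/m),\qquad\gamma p=(ir\Phi',\ 1/r).
\]
Substitution, and \eqref{eq:eik} once more, give
\[
\mathcal MJ=\frac\varsigma r\Bigl(\Phi'\div J-\frac{mJ_2}{r^2}\Bigr)+h_2\Bigl(imr\kappa'^2J_1+\frac{\div J-m\Phi'J_2}r\Bigr)+O\Bigl(|J|+\frac{|\div J|}m\Bigr).
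\]
The first bracket is real. So the imaginary part of $\mathcal MJ/\varsigma$ controls $mh_2J_1$, while its real part, multiplied by $h_2$, controls $mh_2J_2$. As $|\nabla h|\le C\ell$, the cross terms can be absorbed. We obtain, on $|x|<2\ell$,
\begin{equation}\label{eq:pointwise}
m|h_2||J|\le C\bigl(|\mathcal MJ|+|h_2\div J|+|J|+|\div J|/m\bigr).
\end{equation}
Here and up to \eqref{eq:obs}, $C$ is absolute.

Estimate \eqref{eq:pointwise} degenerates on the curve $h_2=0$, but a function of low frequency cannot concentrate there. Suppose that $\hat J$ is supported in $|\xi|\le2c_0m$, and put $\eta=\chi_\ell h_2$, so that $|\nabla\eta|\le C$. On such $J$, a derivative is convolution with a kernel $k_0$ satisfying $\int|k_0|\le Cc_0m$ and $\int|x||k_0|\le C$. Commuting it with $\eta$ gives
\[
\|\eta\div J\|\le Cc_0m\|\eta J\|+C\|J\| .
\]
For small $c_0$, \eqref{eq:pointwise} then yields $m\|\eta J\|\le C(\|\chi_\ell\mathcal MJ\|+\|J\|)$. On the other hand, $\partial_2\eta\ge1$ for $|x|\le\ell$, and
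\[
\int\partial_2\eta\,|J|^2=-2\int\eta J\cdot\partial_2J\le4c_0m\|\eta J\|\|J\| .
\]
Decreasing $c_0$ again, we conclude that
\begin{equation}\label{eq:obs}
\|J\|\le C\bigl(\|\chi_\ell\mathcal MJ\|+\|J\|_{\{|x|>\ell\}}\bigr).
\end{equation}

Up to $O(m^{-\infty})\|J\|$, the function $\chi_\ell|n|^{-2}\mathcal MJ$ has frequencies $|\xi|\le m/2$. After multiplication by $e^{im\theta}$, these lie in $|\xi|\le2m$ and are disjoint from their negatives. Hence $\|\chi_\ell\mathcal MJ\|\le m^C\|\mathcal T^*J\|+O(m^{-\infty})\|J\|$.

Let $\Pi$ be the projection onto $|\xi|\le2c_0m$, and consider the map
\[
(g,f')\mapsto\Pi\bigl(\mathcal Tg+(1-\chi_{\ell/2})f'\bigr)
\]
from $\G_m\times\Pi L^2$ to $\Pi L^2$. We have $\|J\|^2_{\{|x|>\ell\}}\le\|\Pi(1-\chi_{\ell/2})J\|\|J\|$. So by \eqref{eq:obs} the adjoint of this map is bounded below by $m^{-C}$. This proves \eqref{eq:low}.

\smallskip
\textit{Step (4): a weighted right inverse.} On the chart $\{|x|,|t|<10\ell\}$ let $\phi=h+\vartheta t-At^2$, where $A$ is a large absolute constant. For $\ell\ll\vartheta$ we have $\nabla\phi\ne0$ and
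\[
\nabla^2\phi(\nabla\phi,\nabla\phi)+\nabla^2\phi(\xi,\xi)<0\qquad\text{whenever }\xi\perp\nabla\phi,\ |\xi|=|\nabla\phi| .
\]
Under this condition, H\"ormander's Carleman estimate \cite[Chapter~VIII]{Ho} states that
\[
m^{3/2}\|e^{-m\phi}v\|\le C\|e^{-m\phi}(\Delta+\lambda)v\|
\]
for large $m$ and for $v$ compactly supported in the chart. It is uniform for our family of weights. By duality, $(-\Delta-\lambda)u=j$ has a solution in the chart, linear in $j$, with $\|e^{m\phi}u\|\le C\|e^{m\phi}j\|$.

Choose $\eps<1/10$ so that $\phi\ge3\eps$ at the points of the chart with $t\ge0$ and $\max(|x|,t)\ge\ell/2$. We also require $x_3\ge3\eps$ on the rest of the surface of the pin in $z\le1$. Let
\[
W=e^{-m\min(\phi,\eps)}\ \text{ in the chart},\qquad W=e^{-\eps m}\ \text{ elsewhere}.
\]
Let $\mathcal Y$ be the space of functionals $j$ on $\mathcal H_0(\curl)$ supported in $-4\le z\le7$, normed by the dual norm of $j/W$. Let $\mathcal X$ be the space of $\rho$-outgoing fields $F$ with $\gamma F=0$ and $\A F\in\mathcal Y$, normed by $\|F/W\|_{\mathcal H(\curl)}$ on $-6<z<9$.

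We call an error \emph{harmless} if its unweighted norm is at most $m^Ce^{-\eps m}$. Since $W\ge e^{-\eps m}$, such an error is removed exactly by $\A^{-1}$, at a cost $m^C$ in $\mathcal X$.

Pulling back by $\mathrm{id}+X_g$ turns $\A$ into $\A_g=\curl M_g^{-1}\curl-\lambda M_g$. The matrix $M_g-I$ is analytic in $g$, is $O(m\|g\|_{C^1})$, and is supported in the layer $|x|<2\ell$, $t<2/m$. In this layer $E_*$ has weighted norm at most $m^C$. We claim that
\begin{equation}\label{eq:lin}
\mathcal X\times\G_m\to\mathcal Y,\qquad(F,g)\mapsto\A F+\dot\A[g]E_*
\end{equation}
has a right inverse of norm at most $m^C$. By a Neumann series, it suffices to solve linearly for $\|j\|_{\mathcal Y}=1$, up to harmless errors and errors which are $o(1)$ in $\mathcal Y$.

First we make $j$ smooth. Split it by a partition of unity at scale $1/m$ near $\{\phi\le\eps\}$; the remainder is harmless. Apply $\A^{-1}$ to each piece, and cut the result off at distance $1/m$ from the support of that piece. The weight varies by a bounded factor at this scale, and the commutators are smooth up to the wall, by elliptic regularity. We are left with a source $j$ supported in $\{\phi\le\eps+C/m\}$, with $\|e^{m\phi}j\|_{H^4}\le m^C$.

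Extend this source across the wall and solve $(-\Delta-\lambda)u=j$ as above. Let $\tilde\chi=\chi_{2\ell}(x)\chi_{2\ell}(t)$ and $w_1=\tilde\chi(u+\lambda^{-1}\nabla\div u)$. By \eqref{eq:helm} and interior regularity, $\A w_1-j$ is harmless, and $\gamma w_1=e^{-mh}f$ with $\|f\|_{H^2}\le m^C$.

Take $g$ and $f_1$ from \eqref{eq:low}, and let $w_2$ be the field of Step (2) with datum $f+\mathcal Tg+f_1$. Put
\[
F=w_1-\tilde\chi w_2+\mathcal L_{X_g}E_* .
\]
Its trace is supported in $|x|\ge\ell/2$, where $e^{-mh}\le e^{-3\eps m}$. Subtracting an extension of this trace therefore causes a harmless error. By \eqref{eq:layer}, $\A(\tilde\chi w_2)$ is the sum of a harmless term and a term which is $o(1)$ in $\mathcal Y$. Finally, the invariance of Maxwell's equations under changes of variables gives
\[
\A\mathcal L_{X_g}E_*+\dot\A[g]E_*=\mathcal L_{X_g}(\A E_*),
\]
where $\A E_*$ is regarded as a $2$-form. The right-hand side is $O(m^{C-M})$ in $\mathcal Y$, with $C$ independent of $M$. Taking $M$ large proves the claim.

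\smallskip
\textit{Step (5): conclusion.} We build an approximate response $E_0$ to $\mu a$. Cut $E^h$ off in $1<z<2$, and add $\tilde\chi w$, where $w$ is the field of Step (2) with datum $f_0$. Remove the remaining trace on the pin within a layer of thickness $1/m$. Finally add an incoming wave, cut off in $-4<z<-7/2$, with coefficients $\mu(a-e_m)+\rho\beta^h$. Here $\beta^h$ is the reflected part of $E^h$, which has order $m$. By \eqref{eq:H}, these coefficients are $O(e^{-m})$ for large $K$. Together with \eqref{eq:head} and \eqref{eq:layer}, this gives
\[
\|\A E_0\|_{\mathcal Y}\le m^Ce^{-4\sqrt m}.
\]

We now restore $g_+=\sum_{n>m}g_n$, whose $C^1$ norm is at most $m^Ce^{-4\sqrt m}$, and solve
\[
\A_{g+g_+}(E_0+F)=0,\qquad(F,g)\in\mathcal X\times\G_m .
\]
At $(0,0)$ the left-hand side is $O(m^Ce^{-4\sqrt m})$ in $\mathcal Y$. Its derivative there differs from \eqref{eq:lin} by $O(m^{C-M})$, and its second derivative is $O(m^C)$ on a ball of radius $m^{-C}$. The contraction principle gives a solution $(F,g^0)$ of norm at most $e^{-2\sqrt m}$, at which the derivative still has a right inverse of norm at most $m^C$.

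All these objects depend continuously on the data. For this, identify the domains by diffeomorphisms and use the right inverse of least Hilbert norm.

Since $E_0=0$ and $W=e^{-\eps m}$ on $Z$, part (1) follows. For (2), fix a ball $B$ at positive distance from the pin on which $\phi\le\eps/20$. Then $\|j\|_{\mathcal Y}\le e^{\eps m/20}\|j\|$ for $j\in L^2(B)$, and the right inverse supplies $\dot g$. Part (3) follows by differentiating $\A_{g+g_+}E(g)=0$ twice, using the unweighted bound for the inverse and the bound $m^C$ for $E(g^0)$ in the layer. \qed

\end{document}
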